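# Optimal-Order Euler Schemes with Proximal Postprocessing for Backward Stochastic Variational Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the time discretization of backward stochastic differential equations (BSDEs) containing the subdifferential of an arbitrary convex potential. This class includes systems reflected in an arbitrary closed convex set, as well as nonlinear backward stochastic PDEs of gradient type. Each time step consists of the usual Euler step followed by a proximal map, which is a projection in the reflected case. We prove the optimal strong order $1/2$ for both $Y$ and $Z$ with Lipschitz data, a $z$-dependent driver and a possibly degenerate forward diffusion. The result holds for path-dependent data in every finite dimension, and for Markovian data in every separable Hilbert space. For path-dependent data in infinite dimension it holds up to a logarithm. The main ingredient is an extension of Zhang's $L^2$-regularity theorem that is uniform in the potential.

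## 1. Introduction

This paper determines the convergence order of the Euler scheme for the backward stochastic variational inequality

$$
\begin{cases}
X_t=x_0+\int_0^t b(r,X_r)\,dr+\int_0^t\sigma(r,X_r)\,dW_r,\\[2pt]
Y_t=g(X)+\int_t^T\big(f(r,X^r,Y_r,Z_r)-U_r\big)\,dr-\int_t^TZ_r\,dW_r,\\[2pt]
U_t\in\partial\varphi(Y_t)\quad dt\otimes d\mathbb P\text{-a.e.}
\end{cases}\tag{1.1}
$$

Here $W$ is a $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$, the process $X$ takes values in $\mathbb R^d$, and $X^r=X_{\cdot\wedge r}$ is the stopped path. The process $Y$ takes values in a real separable Hilbert space $H$ of dimension $m\le\infty$, and $Z$ takes values in $H^d$. The potential $\varphi$ is convex and lower semicontinuous.

If $\varphi$ is the indicator function of a closed convex set, then (1.1) is the reflected BSDE of Gegout-Petit and Pardoux [7]. The general equation was solved by Pardoux and Răşcanu [15, 16]. For Markovian data it is the probabilistic counterpart of a system of parabolic variational inequalities.

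### 1.1. Review of earlier work

For $\varphi=0$, Zhang [19] and Bouchard and Touzi [2] proved that the Euler scheme has strong order $1/2$. The proof rests on Zhang's theorem on the mean-square time regularity of $Z$, which allows path-dependent data; see also [10]. Lionnet, dos Reis and Szpruch [9] treated Markovian equations with single-valued, locally Lipschitz monotone drivers of polynomial growth. In infinite dimension, rates are known for linear and semilinear equations [8, 17].

For a general potential, Maticiuc and Rotenstein [12] considered the scalar Markovian case. They combined a Yosida approximation with parameter $\tau^a$ and an Euler scheme with step $\tau$. Their mean-square error bound is $O(\tau^{\min(a,1-2a)})$, which gives strong order $1/6$ at best.

More is known for particular constraints. For a scalar equation above a Markovian obstacle, Ma and Zhang [11] obtained order $1/4$ under uniform ellipticity. Bouchard and Chassagneux [1] removed the ellipticity assumption and improved the bound for smoother obstacles. The oblique reflections arising in optimal switching were treated in [4, 5] by scalar comparison and control representations. These works allow constraints that move with $X$, but their tools are not available for a general convex set.

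A general argument for projection schemes is due to Chassagneux [3]; see also [4]. With $k$ reflection dates, its error bound contains the terms $\tau^{1/4}+(k\tau)^{1/2}$. It therefore does not reach order $1/2$, and it gives no convergence if one projects at every step.

As far as we know, it has remained open whether the order $1/2$ of the unconstrained theory holds for (1.1).

### 1.2. Main results and outline

We show that it does. Theorem 4.1 bounds the mean-square error in $(Y,Z)$ by $C\kappa\tau$, plus the error of the forward scheme, where

$$
\kappa=\begin{cases}1&\text{for Markovian data},\\ \min\{m^2,\ \log^2(2+T/\tau)\}&\text{in general.}\end{cases}\tag{1.2}
$$

The constant $C$ does not depend on $H$. It depends on $\varphi$ only through the size of $\varphi$ at the terminal value. In particular, it is the same for all convex constraint sets.

The first step, in Section 2, shows that the proximal postprocessing adds only $O(\tau)$ to the mean-square error. We compare $Y$ with the conditional expectations of the next numerical value. Jensen's inequality then turns the multivalued terms into a telescoping sum.

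The second step, in Section 3, is the regularity of $Z$. The classical proof differentiates the equation and bounds its drift, which would involve $\nabla^2\varphi$. We use only the sign of $\nabla^2\varphi$ and the square integrability of the undifferentiated drift. Path-dependent data also require a maximal inequality, over starting times, for a linear flow whose inverse has no uniform bound. We prove it by cutting off the eigenvalues of a Gram matrix.

Section 4 combines the two steps and Section 5 gives examples. A smoothing argument is placed in Appendix A.

We write $E_t=E[\,\cdot\mid\mathcal F_t]$, and $\|\cdot\|$ for the supremum norm of paths. The symbol $|\cdot|$ denotes a Hilbert norm, and the Hilbert–Schmidt norm for matrices. The constants $C$ and $\tau_0$ depend only on $T$, $d$ and the numbers $L,\nu$ introduced below.

## 2. Euler scheme with proximal postprocessing

In this section we define the scheme and reduce its error to the time regularity of $Z$.

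### 2.1. Assumptions and the scheme

We make the following assumptions.

**(A1)** $|x_0|+|b(0,0)|+|\sigma(0,0)|\le L$, and
$$|b(t,x)-b(s,x')|+|\sigma(t,x)-\sigma(s,x')|\le L(|t-s|^{1/2}+|x-x'|).$$

**(A2)** The maps $g$ and $f$ take values in $H$, and $|g(0)|+|f(0,0,0,0)|\le L$. For continuous paths $x,x'$ we have $|g(x)-g(x')|\le L\|x-x'\|$ and
$$|f(t,x,y,z)-f(s,x',y',z')|\le L\big(|t-s|^{1/2}+\|x-x'\|+|y-y'|+|z-z'|\big).$$

**(A3)** $\varphi:H\to[0,\infty]$ is convex and lower semicontinuous, and $\varphi(0)=0$.

**(A4)** $\varphi(g(x))\le L(1+\|x\|^\nu)$ for all paths $x$, for some $\nu\ge1$.

The data are called *Markovian* if $g$ and $f$ depend on $x$ only through $x(T)$. Since $X^r(T)=X_r$, this is the usual notion.

The normalization in (A3) is harmless. For any proper convex lower semicontinuous potential, choose $y^*$ and $u^*\in\partial\varphi(y^*)$, translate $y^*$ to the origin, and move $u^*$ into the driver.

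Put $\xi=g(X)$, and let $\varphi_\varepsilon(y)=\min_v\{\varphi(v)+|y-v|^2/(2\varepsilon)\}$. This function satisfies (A3) and $\varphi_\varepsilon\le\varphi$, and its gradient is $1/\varepsilon$-Lipschitz. We use the following known result.

**Theorem 2.1** (Pardoux and Răşcanu [15, 16]). *Assume (A1)–(A3) and $E\varphi(\xi)<\infty$. Then (1.1) has a unique progressively measurable solution with $Y$ continuous and $E\sup_t|Y_t|^2+E\int_0^T(|Z|^2+|U|^2)\,dr<\infty$. The solution $(Y^\varepsilon,Z^\varepsilon)$ with potential $\varphi_\varepsilon$ satisfies*
$$\sup_tE|Y_t-Y_t^\varepsilon|^2+E\int_0^T|Z-Z^\varepsilon|^2dr=O(\varepsilon).$$

Write $F_r=f(r,X^r,Y_r,Z_r)$ and $P_r=F_r-U_r$, so that $dY=-P\,dr+Z\,dW$. The next estimate is also due to [15, 16]. We include the proof to show that the constant is uniform.

**Lemma 2.2.** *Under the assumptions of Theorem 2.1,*
$$E\int_0^T\big(|Z|^2+|F|^2+|P|^2\big)dr\le C\big(1+E\varphi(\xi)\big).$$

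*Proof.* By (A3), $\langle U,Y\rangle\ge0$. Itô's formula for $|Y|^2$ and Gronwall's inequality therefore give $\sup_tE|Y_t|^2+E\int_0^T|Z|^2dr\le C$. This also bounds $F$.

Suppose that $\nabla\varphi$ is Lipschitz. Sum the inequality $\varphi(Y_t)-\varphi(Y_s)\ge\langle U_s,Y_t-Y_s\rangle$ over a partition, take expectations, and let the mesh tend to zero. Since $F=U+P$, we get
$$E\varphi(\xi)\ge-E\int_0^T\langle U,P\rangle\,dr=\frac12E\int_0^T\big(|U|^2+|P|^2-|F|^2\big)dr .$$

In general, apply this to $\varphi_\varepsilon$. The drifts $P^\varepsilon$ are bounded in $L^2$, and $\int_s^tP^\varepsilon dr\to\int_s^tP\,dr$ in $L^2$ by Theorem 2.1. Hence $P^\varepsilon\to P$ weakly, and the bound passes to the limit. ∎

Let $\pi=\{0=t_0<\dots<t_N=T\}$ be any partition. Set $I_i=[t_i,t_{i+1}]$, $\tau_i=t_{i+1}-t_i$ and $\tau=\max_i\tau_i$.

Let $X^\pi$ be either the continuous-time Euler process of $X$ or its piecewise linear interpolant on $\pi$, and put $\Delta_\pi=E\|X-X^\pi\|^2$. It is classical that $E\|X^\pi\|^\nu\le C$, that $\Delta_\pi\le C\tau$ in the first case, and that $\Delta_\pi\le C\tau\log(2+T/\tau)$ in the second; see, e.g., [19].

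Starting from $y_N=g(X^\pi)$, we first take an unconstrained step,
$$
z_i=\tau_i^{-1}E_{t_i}\big[y_{i+1}(W_{t_{i+1}}-W_{t_i})^\top\big],\qquad
\hat y_i=E_{t_i}y_{i+1}+\tau_if_i,\tag{2.1}
$$
where $f_i=f(t_i,(X^\pi)^{t_i},\bar y_i,z_i)$. We then postprocess:
$$
y_i=(\mathrm{Id}+\tau_i\partial\varphi)^{-1}\hat y_i.\tag{2.2}
$$

We allow both the explicit choice $\bar y_i=E_{t_i}y_{i+1}$ and the implicit choice $\bar y_i=y_i$. The map in (2.2) is nonexpansive and fixes $0$. So for $L\tau<1$ both schemes are well defined and all their variables are square integrable.

### 2.2. Reduction to the regularity of $Z$

Define
$$R_\pi(Z)=\sum_iE\int_{I_i}|Z_r-\bar Z_i|^2dr,\qquad \bar Z_i=\tau_i^{-1}E_{t_i}\int_{I_i}Z_r\,dr .$$
This is the squared $L^2$ distance from $Z$ to the adapted step processes on $\pi$.

**Theorem 2.3.** *Assume (A1)–(A4). There is $\tau_0>0$ such that, for $\tau\le\tau_0$,*
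$$\max_iE|Y_{t_i}-y_i|^2+\sum_iE\int_{I_i}|Z_r-z_i|^2dr\le C\big(\tau+\Delta_\pi+R_\pi(Z)\big).$$

*Proof.* Put
$$e_i=Y_{t_i}-y_i,\qquad u_i=\frac{\hat y_i-y_i}{\tau_i}\in\partial\varphi(y_i),\qquad p_i=f_i-u_i,\qquad\Phi_i=E\varphi(y_i).$$
On $I_i$ let $M_r=E_ry_{i+1}$, write $dM=\tilde z\,dW$, and set $\chi_r=Y_r-M_r$. Then
$$y_i=M_{t_i}+\tau_ip_i,\qquad \chi_{t_{i+1}}=e_{i+1},\qquad e_i=\chi_{t_i}-\tau_ip_i .$$

*The discrete potential.* Jensen's inequality gives $E\varphi(M_r)\le\Phi_{i+1}$. Also,
$$\varphi(y_i)\le\varphi(M_{t_i})+\tau_i\langle u_i,f_i-u_i\rangle\le\varphi(M_{t_i})+\tfrac14\tau_i|f_i|^2.$$
We have $\Phi_N\le C$ by (A4). It follows that all $\Phi_i$ are finite, and that
$$\Phi_{i+1}-\Phi_i+\tfrac14\tau_iE|f_i|^2\ge0.\tag{2.3}$$

*One time step.* Itô's formula gives
$$E|\chi_{t_i}|^2+E\int_{I_i}|Z-\tilde z|^2dr=E|e_{i+1}|^2+2E\int_{I_i}\langle\chi,P\rangle\,dr .$$
Since $p_i$ is $\mathcal F_{t_i}$-measurable,
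$$E\langle\chi_{t_i},p_i\rangle=E\Big\langle\chi_r+\int_{t_i}^rP\,ds,\ p_i\Big\rangle\qquad(r\in I_i).$$
Expanding $|e_i|^2$, we obtain
$$
\begin{aligned}
E|e_i|^2+E\int_{I_i}|Z-\tilde z|^2dr\le{}&E|e_{i+1}|^2+2E\int_{I_i}\langle\chi,P-p_i\rangle\,dr\\
&+E\Big[\tau_i^2|p_i|^2+2\tau_i|p_i|\int_{I_i}|P|\,dr\Big].
\end{aligned}\tag{2.4}
$$

Now $P-p_i=(F-f_i)+(u_i-U)$. The subgradient inequalities read
$$\langle M_r-Y_r,U_r\rangle\le\varphi(M_r)-\varphi(Y_r),\qquad \langle Y_r-y_i,u_i\rangle\le\varphi(Y_r)-\varphi(y_i),$$
where $\varphi(Y_r)$ is finite almost everywhere. Add them and use $E\langle y_i-M_r,u_i\rangle=\tau_iE\langle p_i,u_i\rangle$. This gives, for a.e. $r\in I_i$,
$$E\langle\chi_r,u_i-U_r\rangle\le\Phi_{i+1}-\Phi_i+\tau_iE\langle p_i,f_i-p_i\rangle .$$

After substitution in (2.4), the terms containing $p_i$ are at most the expectation of
$$-\tau_i^2|p_i|^2+2\tau_i|p_i|\int_{I_i}(|f_i|+|P|)\,dr\le2\tau_i\int_{I_i}(|f_i|^2+|P|^2)\,dr .$$
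Consequently,
$$
\begin{aligned}
E|e_i|^2+E\int_{I_i}|Z-\tilde z|^2dr\le{}&E|e_{i+1}|^2+2E\int_{I_i}\langle\chi,F-f_i\rangle\,dr\\
&+2\tau_i(\Phi_{i+1}-\Phi_i)+2\tau E\int_{I_i}(|f_i|^2+|P|^2)\,dr .
\end{aligned}\tag{2.5}
$$

*Summation.* Let $f^\pi=f_i$ on $I_i$, and let $\mathcal Z_l=E\int_{t_l}^T|Z-\tilde z|^2dr$. By (2.3) and $\Phi_l\ge0$,
$$\sum_{i\ge l}\tau_i(\Phi_{i+1}-\Phi_i)\le\tau\Phi_N+\frac\tau4E\int_{t_l}^T|f^\pi|^2dr .$$
Sum (2.5) over $i\ge l$. Use Lemma 2.2 and $|f^\pi|^2\le2|F|^2+2|F-f^\pi|^2$. For every $\gamma>0$ we get
$$
E|e_l|^2+\mathcal Z_l\le C(\tau+\Delta_\pi)+\frac1\gamma E\int_{t_l}^T|\chi|^2dr+(\gamma+5\tau)E\int_{t_l}^T|F-f^\pi|^2dr.\tag{2.6}
$$

For $r\in I_i$ we have $\chi_r=E_r[e_{i+1}+\int_r^{t_{i+1}}P\,ds]$, and
$$
\begin{aligned}
E|\chi_r|^2&\le2E|e_{i+1}|^2+2\tau E\int_{I_i}|P|^2ds,\\
E|Y_r-Y_{t_i}|^2&\le2E\int_{I_i}(\tau|P|^2+|Z|^2)\,ds,\\
E\|X^r-(X^\pi)^{t_i}\|^2&\le C\tau+2\Delta_\pi .
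\end{aligned}\tag{2.7}
$$
Moreover, $z_i=\tau_i^{-1}E_{t_i}\int_{I_i}\tilde z\,dr$. By orthogonality,
$$\sum_{i\ge l}E\int_{I_i}|Z-z_i|^2dr\le R_\pi(Z)+\mathcal Z_l.\tag{2.8}$$

The difference $Y_{t_i}-\bar y_i$ equals $\chi_{t_i}$ for the explicit scheme and $e_i$ for the implicit one. Put
$$\mathcal E_l=\tau+\Delta_\pi+R_\pi(Z)+\sum_{i\ge l}\tau_iE\big(|e_i|^2+|e_{i+1}|^2\big).$$
By (A2), (2.7), (2.8) and Lemma 2.2,
$$E\int_{t_l}^T|\chi|^2dr\le C\mathcal E_l,\qquad E\int_{t_l}^T|F-f^\pi|^2dr\le C\mathcal E_l+4L^2\mathcal Z_l .$$

Choose $\gamma$ and $\tau_0$ with $4L^2(\gamma+5\tau_0)\le\frac12$. Then (2.6) becomes $E|e_l|^2+\frac12\mathcal Z_l\le C\mathcal E_l$. After decreasing $\tau_0$, the discrete Gronwall inequality and (2.8) prove the theorem. ∎

**Remark 2.1.** For deterministic gradient flows, the summation of subgradient defects by telescoping the potential goes back to Rulla [18] and Nochetto, Savaré and Verdi [13]. In the stochastic setting, a direct comparison of $Y_r$ with $y_i$ leaves the term $\langle U_r,Y_r-Y_{t_i}\rangle$, which Cauchy–Schwarz bounds only by $O(\tau^{1/2})$. The comparison with $M_r$ avoids this term.

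## 3. Time regularity of $Z$, uniformly in the potential

It remains to estimate $R_\pi(Z)$.

**Theorem 3.1.** *Assume (A1)–(A3) and $E\varphi(\xi)<\infty$. For every partition $\pi$ and all $0\le s\le t\le T$,*
$$R_\pi(Z)\le C\big(\kappa+E\varphi(\xi)\big)\tau,\qquad E\int_s^t|Z_r|^2dr\le C(t-s).$$

By Appendix A, it suffices to prove this for *smooth data*, by which we mean the following.

- The space is $H=\mathbb R^m$ with $m<\infty$.
- The maps $g$ and $f$ depend on the path only through its values at times $0=s_0<\dots<s_n=T$.
- The maps $b,\sigma,g,f,\nabla\varphi$ are smooth in all variables except time, with bounded derivatives of every positive order.

We assume this for the rest of the section. No constant will depend on $n$ or on these additional bounds.

### 3.1. The linearized equation

Let $J_t=\partial X_t/\partial x_0$ and $G_q=J_q^{-1}\sigma(q,X_q)$. As in [14], the Malliavin derivative of $X$ is $D_qX_t=J_tG_q$ for $q\le t$. Put
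$$J^*=\sup_t|J_t|,\qquad w=\sup_q|G_q|^2 .$$
Both $J$ and $J^{-1}$ solve linear SDEs with coefficients bounded by $C$. Hence every moment of $J^*$ and $w$ is bounded in terms of its order and $L,T,d$. Also,
$$E|G_r-G_s|^4\le C|r-s|^2.\tag{3.1}$$

Evaluate all derivatives along the solution, and set $\alpha_r=\partial_yf-\nabla^2\varphi(Y_r)$ and $\beta_r^k=\partial_{z^k}f$. By (A2) and convexity,
$$\langle\alpha_rv,v\rangle\le L|v|^2,\qquad\Big|\sum_k\beta^k_rz^k\Big|\le L|z|.\tag{3.2}$$

Let $\partial_j$ denote the derivative with respect to $x(s_j)$. For $S\subset\{0,\dots,n\}$ define
$$\zeta^S=\sum_{j\in S}\partial_jg\,J_{s_j},\qquad\eta_r^S=\sum_{j\in S}\partial_jf\,J_{s_j\wedge r},\qquad\Theta(S)=|\zeta^S|^2+\int_0^T|\eta^S_r|^2dr .$$
Let $(V^S,Q^S)$, with $V^S$ and each $Q^{S,k}$ valued in $\mathbb R^{m\times d}$, solve
$$V_t^S=\zeta^S+\int_t^T\Big(\eta^S+\alpha V^S+\sum_k\beta^kQ^{S,k}\Big)dr-\sum_k\int_t^TQ^{S,k}dW^k.\tag{3.3}$$
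These solutions are additive over disjoint sets $S$.

We use the differentiability theorem of El Karoui, Peng and Quenez [6, Proposition 5.3]. For smooth data it states that $(Y,Z)$ is Malliavin differentiable, that $(D_qY,D_qZ)$ solves the differentiated BSDE on $[q,T]$, and that $D_tY_t$ is a version of $Z_t$.

Put $S(q)=\{j:s_j\ge q\}$. The differentiated BSDE is (3.3) with $S=S(q)$, multiplied on the right by the $\mathcal F_q$-measurable matrix $G_q$. By uniqueness, for $q\le t$,
$$D_qY_t=V_t^{S(q)}G_q,\qquad D_qZ_t=Q_t^{S(q)}G_q,\qquad Z_t=V_t^{S(t)}G_t.\tag{3.4}$$
The first identity holds for every $t$ and a.e. $q$, and the other two hold almost everywhere.

**Lemma 3.2.** *If the sets $S_a$ are pairwise disjoint, then for every $r$,*
$$\sum_a\big(|\zeta^{S_a}|^2+|\eta_r^{S_a}|^2\big)\le C(J^*)^2,\qquad\sum_a\big(|\zeta^{S_a}|+|\eta_r^{S_a}|\big)\le CmJ^*.\tag{3.5}$$
*For every $S$ and $s\le t$, we have $|V^S_s|^2\le CE_s\Theta(S)$ and*
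$$|V_s^S|^2+\frac12E_s\int_s^t|Q^S|^2dr\le E_s|V_t^S|^2+CE_s\int_s^t\big(|\eta_r^S|^2+\Theta(S)\big)dr.\tag{3.6}$$

*Proof.* By (A2), applied to piecewise linear paths,
$$\Big|\sum_j\partial_jg\,v_j\Big|\le L\max_j|v_j|\qquad(v_j\in\mathbb R^d).$$
So for any choice of signs, each column of $\sum_a\pm\zeta^{S_a}$ has norm at most $LJ^*$. Averaging the square over independent signs gives the first bound in (3.5) for $\zeta$. The same display implies $\sum_j|\partial_jg^\ell|\le L$ for each of the $m$ components $g^\ell$. This gives the second bound. The argument for $\eta$ is identical.

Dropping the index $S$, (3.2) yields
$$2\Big\langle V,\eta+\alpha V+\sum_k\beta^kQ^k\Big\rangle\le|\eta|^2+C|V|^2+\tfrac12|Q|^2 .$$
Itô's formula therefore gives (3.6) with $|V_r|^2$ in place of $\Theta(S)$. Taking $t=T$ and applying Gronwall's inequality to conditional expectations gives $|V_s|^2\le CE_s\Theta(S)$. Substituting this back proves (3.6). ∎

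### 3.2. A maximal inequality by spectral cut-off

For $r\ge s$, let the $m\times m$ matrix $\Gamma_{s,r}$ solve
$$d\Gamma_{s,r}=\alpha_r^\top\Gamma_{s,r}\,dr+\sum_k(\beta_r^k)^\top\Gamma_{s,r}\,dW_r^k,\qquad\Gamma_{s,s}=\mathrm{Id}.$$
The product rule applied to $\Gamma_{s,r}^\top V_r^S$ gives
$$V_s^S=E_s\Big[\Gamma_{s,T}^\top\zeta^S+\int_s^T\Gamma_{s,r}^\top\eta^S_r\,dr\Big].\tag{3.7}$$

We need to control $\Gamma_{s,r}$ for many starting times at once. The factorization $\Gamma_{s,r}=\Gamma_{0,r}\Gamma_{0,s}^{-1}$ does not help, since $\alpha$ has no uniform lower bound.

**Lemma 3.3.** *Let $0\le q_0<\dots<q_N\le T$. Let $\Gamma^*_r=\max_{q_i\le r}\|\Gamma_{q_i,r}\|_{\rm op}$, with $\max\emptyset=0$. Then*
$$\sup_rE(\Gamma_r^*)^4\le Cm .$$

*Proof.* Define a process $\Xi$ of positive semidefinite matrices as follows. Start with $\Xi_{q_0}=\mathrm{Id}$. From $q_i$ until the next of the given times, put
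$$\Xi_r=\Gamma_{q_i,r}\Xi_{q_i}\Gamma_{q_i,r}^\top .$$
At each $q_i$ with $i\ge1$, cut off the eigenvalues from below at $1$:
$$\Xi_{q_i}=\mathrm{Id}+(\Xi_{q_i-}-\mathrm{Id})_+ .$$

The new matrix dominates both $\Xi_{q_i-}$ and $\mathrm{Id}$ in the order of quadratic forms. By the flow property and induction, $\Xi_r\succeq\Gamma_{q_i,r}\Gamma_{q_i,r}^\top$ whenever $q_i\le r$. Thus $(\Gamma_r^*)^4\le|\Xi_r|^2$.

On symmetric matrices consider $\Psi(\Xi)=|(\Xi-\mathrm{Id})_+|^2$. The cut-off leaves $\Psi$ unchanged, and $|\Xi|^2\le2\Psi(\Xi)+2m$ for $\Xi\succeq0$. Furthermore, $\Psi$ is the squared distance to the convex set $\{\Xi\preceq\mathrm{Id}\}$. Its gradient $2(\Xi-\mathrm{Id})_+$ is therefore $2$-Lipschitz.

Between cut-offs,
$$d\Xi=\Big(\alpha^\top\Xi+\Xi\alpha+\sum_k(\beta^k)^\top\Xi\beta^k\Big)dr+\sum_k\big((\beta^k)^\top\Xi+\Xi\beta^k\big)dW^k .$$
The matrix $(\Xi-\mathrm{Id})_+\Xi$ is symmetric and positive semidefinite. Hence (3.2) gives
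$$\langle\nabla\Psi(\Xi),\alpha^\top\Xi+\Xi\alpha\rangle=2\operatorname{tr}\big[(\Xi-\mathrm{Id})_+\Xi\,(\alpha+\alpha^\top)\big]\le4L|\Xi|^2 .$$

Apply Itô's formula to mollifications of $\Psi$, whose Hessians are bounded by $2$, and pass to the limit. This is justified because $\Xi$ has moments of all orders. The terms containing $\beta$ are at most $C|\Xi|^2$, and the cut-offs contribute nothing. We obtain
$$E\Psi(\Xi_r)\le C\int_{q_0}^r\big(E\Psi(\Xi_s)+m\big)ds .$$
Gronwall's inequality completes the proof. ∎

### 3.3. Proof of the regularity theorem

The next lemma controls $D_qZ_r$ near the diagonal $q=r$.

**Lemma 3.4.** *Let $0\le q_0<\dots<q_N=T$ and $w_i=\sup_{q\le q_i}|G_q|^2$. Set*
$$\mathcal Q=\sum_{i=0}^{N-1}E\Big[w_i\int_{q_i}^{q_{i+1}}|Q_r^{S(q_i)}|^2dr\Big].$$
*Then $\mathcal Q\le C$ for Markovian data, and $\mathcal Q\le C\min\{m^2,\log^2(N+2)\}$ in general.*

*Proof.* Multiply (3.6) by the $\mathcal F_{q_i}$-measurable weight $w_i\le w$. For every $S$,
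$$
\begin{aligned}
\frac12E\Big[w_i\int_{q_i}^{q_{i+1}}|Q^S|^2dr\Big]\le{}&E\big[w_i|V_{q_{i+1}}^S|^2-w_i|V^S_{q_i}|^2\big]\\
&+CE\Big[w\int_{q_i}^{q_{i+1}}\big(|\eta^S_r|^2+\Theta(S)\big)dr\Big].
\end{aligned}\tag{3.8}
$$
For a fixed $S$ these inequalities telescope, because $w_i\le w_{i+1}$. Therefore
$$\sum_iE\Big[w_i\int_{q_i}^{q_{i+1}}|Q^S|^2dr\Big]\le CE[w\,\Theta(S)].\tag{3.9}$$

*Markovian data.* Here $Q^{S(q)}=Q^{\{n\}}$ for all $q$. So (3.9) and (3.5) give $\mathcal Q\le C$.

*The logarithmic bound.* We use the dyadic decomposition of Rademacher and Menshov. Let $B_i=S(q_i)\setminus S(q_{i+1})$ for $i<N$, and let $B_N=S(T)$. Put $\ell=1+\lfloor\log_2(N+1)\rfloor$.

For each level $a=0,\dots,\ell-1$, divide the list $B_N,B_{N-1},\dots,B_0$ into consecutive groups of $2^a$ sets. Call the union of a complete group a block. Each $S(q_i)=B_i\cup\dots\cup B_N$ is a disjoint union of at most $\ell$ blocks. Hence
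$$|Q^{S(q_i)}|^2\le\ell\sum_{\text{all blocks }B}|Q^B|^2 .$$
Blocks on the same level are disjoint. By (3.9) and (3.5),
$$\mathcal Q\le C\ell\sum_BE[w\,\Theta(B)]\le C\ell^2 .$$

*The bound in terms of $m$.* By Lemma 3.2, every $|V_t^S|$ is at most
$$\Lambda=C\sup_t\big(E_t(J^*)^2\big)^{1/2}.$$
Doob's inequality bounds all moments of $\Lambda$. Put
$$v_i=V_{q_i}^{S(q_i)},\qquad\delta_i=V^{B_i}_{q_{i+1}},\qquad\omega_i=w_i(2|v_{i+1}|+|\delta_i|).$$
Then $V_{q_{i+1}}^{S(q_i)}=v_{i+1}+\delta_i$, and
$$w_i|v_{i+1}+\delta_i|^2\le w_{i+1}|v_{i+1}|^2+\omega_i|\delta_i| .$$
Summing (3.8) with $S=S(q_i)$ gives
$$\mathcal Q\le C+2\sum_iE[\omega_i|\delta_i|].$$

The weight $\omega_i$ is $\mathcal F_{q_{i+1}}$-measurable, so it can be moved inside the conditional expectation in (3.7). We then use $\omega_i\le3w\Lambda$, the second bound in (3.5), Hölder's inequality and Lemma 3.3:
$$
\begin{aligned}
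\sum_iE[\omega_i|\delta_i|]&\le3E\Big[w\Lambda\Big(\Gamma_T^*\sum_i|\zeta^{B_i}|+\int_0^T\Gamma_r^*\sum_i|\eta_r^{B_i}|\,dr\Big)\Big]\\
&\le Cm\sup_rE[w\Lambda J^*\Gamma_r^*]\le Cm^{5/4}.
\end{aligned}
$$
This proves the lemma. ∎

*Proof of Theorem 3.1.* By (3.4), $E|Z_t|^2\le E[\Lambda^2w]\le C$ for a.e. $t$. This is the second assertion.

Removing grid points can only increase $R_\pi(Z)$. We may therefore assume that $N\le T/\tau+1$ and that all steps are at most $2\tau$. Set
$$c_i=E_{t_i}\big[V_{t_{i+1}}^{S(t_i)}\big]G_{t_i}.$$
Since $c_i$ is $\mathcal F_{t_i}$-measurable, orthogonality gives
$$R_\pi(Z)\le\sum_i\int_{I_i}E|Z_r-E_{t_i}Z_r|^2dr+\sum_i\int_{I_i}E|E_{t_i}Z_r-c_i|^2dr=:R_1+R_2 .$$

*The term $R_1$.* The Clark–Ocone formula gives
$$E|Z_r-E_{t_i}Z_r|^2\le\int_{t_i}^rE|D_qZ_r|^2dq .$$
By (3.4) and Fubini's theorem,
$$R_1\le\sum_i\int_{I_i}E\Big[|G_q|^2\int_q^{t_{i+1}}|Q_r^{S(q)}|^2dr\Big]dq .$$
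Substitute $q=q_i=t_i+\theta\tau_i$ with $\theta\in[0,1)$, and put $q_N=T$. Since $t_{i+1}\le q_{i+1}$, Lemma 3.4 applies for each $\theta$. It gives $R_1\le C\kappa\tau$.

*The term $R_2$.* Let $\rho_i=\int_{I_i}P\,dr$, and write $\rho_i=E_{t_i}\rho_i+\int_{I_i}\psi\,dW$. By Lemma 2.2,
$$E\int_0^T|\psi|^2dr\le\sum_iE|\rho_i|^2\le C\tau\big(1+E\varphi(\xi)\big).\tag{3.10}$$

The equation gives $\int_{I_i}Z\,dW=Y_{t_{i+1}}-Y_{t_i}+\rho_i$. Apply the Clark–Ocone formula to $Y_{t_{i+1}}$ and compare integrands. For a.e. $r\in I_i$,
$$Z_r=E_r\big[V_{t_{i+1}}^{S(r)}G_r\big]+\psi_r .$$
Consequently,
$$E_{t_i}Z_r-c_i=E_{t_i}\Big[V_{t_{i+1}}^{S(r)}(G_r-G_{t_i})-V_{t_{i+1}}^{S(t_i)\setminus S(r)}G_{t_i}+\psi_r\Big].$$

By (3.1) and $|V^S|\le\Lambda$, the first term in brackets has mean square at most $C\tau$.

By Lemma 3.2, the second term has mean square at most $CE[w\,\Theta(S(t_i)\setminus S(r))]$. For $r=t_i+\theta\tau_i$ with $\theta$ fixed, the sets $S(t_i)\setminus S(r)$ are disjoint as $i$ varies. By (3.5), the total contribution of this term to $R_2$ is at most $C\tau$.

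The third term is controlled by (3.10). Thus $R_2\le C\tau(1+E\varphi(\xi))$, and the theorem follows. ∎

## 4. The optimal error estimate

We can now state the main result.

**Theorem 4.1.** *Assume (A1)–(A4), and let $\kappa$ be given by (1.2). For every partition with $\tau\le\tau_0$, the explicit and implicit schemes (2.1)–(2.2) satisfy*
$$\max_i\sup_{t\in I_i}E|Y_t-y_i|^2+\sum_iE\int_{I_i}|Z_t-z_i|^2dt\le C(\kappa\tau+\Delta_\pi).\tag{4.1}$$
*The constants $C$ and $\tau_0$ depend only on $L,T,d,\nu$. If $X^\pi$ is the continuous-time Euler process, the right-hand side is at most*

1. *$C\tau$ for Markovian data in any separable Hilbert space;*
2. *$Cm^2\tau$ for path-dependent data in dimension $m<\infty$;*
3. *$C\tau\log^2(2+T/\tau)$ for path-dependent data in any separable Hilbert space.*

*Proof.* Assumption (A4) gives $E\varphi(\xi)\le C$. Theorems 2.3 and 3.1 then bound the error in $Z$ and the error in $Y$ at the grid points. For $t\in I_i$, (2.7), Lemma 2.2 and the second assertion of Theorem 3.1 give $E|Y_t-Y_{t_i}|^2\le C\tau$. ∎

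**Remark 4.1.** For Markovian data the two choices of $X^\pi$ give the same scheme, which uses only the Brownian increments on $\pi$. For path-dependent data, piecewise linear interpolation adds the term $\tau\log(2+T/\tau)$. This term already appears for $\varphi=0$ [19].

**Remark 4.2.** The order $1/2$ in (4.1) cannot be improved, for the same reason as in the unconstrained case. Take $d=1$, $dX=X\,dW$ and $x_0=1$. Let $\varphi$ be the indicator of $\mathbb R\times[0,\infty)$, let $f=(0,-1)$, and let $g(x)=(x(T),0)$. Then $Y=Z=(X,0)$ and $U=(0,-1)$. For any $\mathcal F_{t_i}$-measurable $z_i$,
$$\sum_iE\int_{I_i}|Z_t-z_i|^2dt\ge\sum_i\int_{I_i}(e^t-e^{t_i})\,dt\ge\frac12\sum_i\tau_i^2\ge\frac{T^2}{2N}.$$

**Remark 4.3.** The theorem concerns the time discretization, with exact conditional expectations. It does not cover potentials depending on $(t,X)$ or oblique reflection. We do not know whether the logarithm in the third case is necessary.

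## 5. Examples

**Reflection in a convex set.** Let $K\ni0$ be closed and convex, let $\varphi$ be its indicator, and let $g$ take values in $K$. Then (A4) holds trivially, and (2.2) is the metric projection onto $K$. It is a componentwise cut-off for a box, and an eigenvalue cut-off for the cone of positive semidefinite matrices. Estimate (4.1) holds with constants independent of $K$. The set need not be smooth or polyhedral, and its interior may be empty.

**The penalized scheme.** The potentials $\varphi_\varepsilon$ satisfy (A3) and (A4) with the same constants as $\varphi$. The implicit scheme for $\varphi_\varepsilon$ is
$$y_i=E_{t_i}y_{i+1}+\tau_i\big(f_i-\nabla\varphi_\varepsilon(y_i)\big),$$
which is the scheme of [12]. By Theorems 2.1 and 4.1, its mean-square error for Markovian data is $O(\tau+\varepsilon)$, with no relation required between $\tau$ and $\varepsilon$. The choice $\varepsilon\le\tau$ raises the proved strong order from $1/6$ to $1/2$, and the result now holds in every dimension.

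**Nonlinear backward stochastic PDEs.** Let $\mathcal O$ be a bounded domain and $H=L^2(\mathcal O)$. For $2\le p<\infty$, take $\varphi(y)=\frac1p\int_{\mathcal O}|\nabla y|^p$ on $W_0^{1,p}(\mathcal O)$, and $\varphi=\infty$ elsewhere. Then (1.1) becomes
$$dY+\big(\operatorname{div}(|\nabla Y|^{p-2}\nabla Y)+f\big)dt=Z\,dW .$$
Adding the indicator of $\{|y|\le1\text{ a.e.}\}$ to $\varphi$ gives a double obstacle problem. In both cases, Markovian data satisfying (A1), (A2) and (A4) yield order $1/2$ for $Y$ and $Z$. No spatial regularity of the solution has to be assumed.

## Appendix A. Reduction to smooth data

We show that Theorem 3.1 for smooth data implies the general statement. Both quantities in that theorem are continuous under convergence of $Z$ in $L^2(dt\otimes d\mathbb P)$. By Theorem 2.1 and $\varphi_\varepsilon\le\varphi$, it suffices to treat $\varphi_\varepsilon$ for a fixed $\varepsilon>0$.

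Let $H_n$ be increasing finite-dimensional subspaces with dense union, with $H_n=H$ if $m<\infty$. Let $\Pi_n$ be the orthogonal projection onto $H_n$. Let $\mathcal I_nx$ be the piecewise linear interpolant of a path $x$ at the times $s_j=jT/n$. Consider the functions
$$b,\qquad\sigma,\qquad\Pi_ng(\mathcal I_nx),\qquad\Pi_nf(t,\mathcal I_nx,y,z),\qquad\varphi_\varepsilon(y),$$
with $y\in H_n$ and $z\in H_n^d$. Each depends on finitely many real variables.

Convolve each function, in all variables except time, with a smooth probability density supported in the ball of radius $1/n$. From the last function subtract its tangent plane at $0$. Denote the results by $b_n,\sigma_n,g_n,f_n,\varphi_n$.

These are smooth data on $H_n$. They satisfy (A1)–(A3) with $L$ replaced by a fixed multiple of $L$, and they are Markovian if the original data are. Also $\dim H_n\le m$, the gradient $\nabla\varphi_n$ is $1/\varepsilon$-Lipschitz, and for $y\in H_n$,
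$$|\nabla\varphi_n(y)-\Pi_n\nabla\varphi_\varepsilon(y)|\le\frac2{n\varepsilon},\qquad|\varphi_n(y)-\varphi_\varepsilon(y)|\le\frac{2|y|}{n\varepsilon}.\tag{A.1}$$

Let $(X^{(n)},Y^{(n)},Z^{(n)})$ be the corresponding solution, and put $\xi_n=g_n(X^{(n)})$. Stability of Lipschitz SDEs gives $E\|X^{(n)}-X\|^2\to0$. The operators $\mathcal I_n$ and $\Pi_n$ are contractions that converge strongly to the identity. Hence $\xi_n\to\xi$ in $L^2$.

Extend the drivers $f_n-\nabla\varphi_n$ to $H\times H^d$ by composing with $\Pi_n$. They are Lipschitz in $(y,z)$, uniformly in $n$. Evaluated at the stopped paths of $X^{(n)}$ and at $(Y^\varepsilon,Z^\varepsilon)$, they converge in $L^2$ to the driver of the equation for $(Y^\varepsilon,Z^\varepsilon)$, by (A.1) and dominated convergence. The standard $L^2$ stability estimate for Lipschitz BSDEs then gives $Z^{(n)}\to Z^\varepsilon$ in $L^2$.

Finally, $|\varphi_\varepsilon(y)-\varphi_\varepsilon(y')|\le\varepsilon^{-1}(|y|+|y'|)|y-y'|$. Together with (A.1), this gives $E\varphi_n(\xi_n)\to E\varphi_\varepsilon(\xi)$. The bounds of Theorem 3.1 for $Z^{(n)}$ therefore pass to the limit. ∎

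## References

[1] B. Bouchard and J.-F. Chassagneux, *Discrete-time approximation for continuously and discretely reflected BSDEs*, Stochastic Process. Appl., 118 (2008), pp. 2269–2293.

[2] B. Bouchard and N. Touzi, *Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations*, Stochastic Process. Appl., 111 (2004), pp. 175–206.

[3] J.-F. Chassagneux, *Processus réfléchis en finance et probabilité numérique*, PhD thesis, Université Paris Diderot, 2008.

[4] J.-F. Chassagneux, R. Elie and I. Kharroubi, *Discrete-time approximation of multidimensional BSDEs with oblique reflections*, Ann. Appl. Probab., 22 (2012), pp. 971–1007.

[5] J.-F. Chassagneux and A. Richou, *Rate of convergence for the discrete-time approximation of reflected BSDEs arising in switching problems*, arXiv:1602.00015.

[6] N. El Karoui, S. Peng and M. C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance, 7 (1997), pp. 1–71.

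[7] A. Gegout-Petit and E. Pardoux, *Équations différentielles stochastiques rétrogrades réfléchies dans un convexe*, Stochastics Stochastics Rep., 57 (1996), pp. 111–128.

[8] B. Li and X. Xie, *Temporal semi-discretizations of a backward semilinear stochastic evolution equation*, arXiv:2106.13428.

[9] A. Lionnet, G. dos Reis and L. Szpruch, *Time discretization of FBSDE with polynomial growth drivers and reaction-diffusion PDEs*, Ann. Appl. Probab., 25 (2015), pp. 2563–2625.

[10] J. Ma and J. Zhang, *Path regularity for solutions of backward stochastic differential equations*, Probab. Theory Related Fields, 122 (2002), pp. 163–190.

[11] J. Ma and J. Zhang, *Representations and regularities for solutions to BSDEs with reflections*, Stochastic Process. Appl., 115 (2005), pp. 539–569.

[12] L. Maticiuc and E. Rotenstein, *Numerical schemes for multivalued backward stochastic differential systems*, arXiv:1101.1831.

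[13] R. H. Nochetto, G. Savaré and C. Verdi, *A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations*, Comm. Pure Appl. Math., 53 (2000), pp. 525–589.

[14] E. Pardoux and S. Peng, *Backward stochastic differential equations and quasilinear parabolic partial differential equations*, in Lecture Notes in Control and Inform. Sci. 176, Springer, 1992, pp. 200–217.

[15] E. Pardoux and A. Răşcanu, *Backward stochastic differential equations with subdifferential operator and related variational inequalities*, Stochastic Process. Appl., 76 (1998), pp. 191–215.

[16] E. Pardoux and A. Răşcanu, *Backward stochastic variational inequalities*, Stochastics Stochastics Rep., 67 (1999), pp. 159–167.

[17] A. Prohl and Y. Wang, *Strong rates of convergence for space-time discretization of the backward stochastic heat equation, and of a linear-quadratic control problem for the stochastic heat equation*, arXiv:2012.10117.

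[18] J. Rulla, *Error analysis for implicit approximations to solutions to Cauchy problems*, SIAM J. Numer. Anal., 33 (1996), pp. 68–87.

[19] J. Zhang, *A numerical scheme for BSDEs*, Ann. Appl. Probab., 14 (2004), pp. 459–488.
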